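\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\miso}{\mathfrak m_{\mathrm{iso}}}
\newcommand{\mass}[1]{\mathfrak m^{(#1)}_{\mathrm{iso}}}
\newcommand{\capa}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}

\title{The sharp range for the equivalence of isocapacitary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

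\begin{document}

\begin{abstract}
We consider complete one-ended $3$-manifolds with nonnegative scalar curvature and finite second Betti number. We prove that the iso-$p$-capacitary mass equals Huisken's isoperimetric mass for $1\le p\le2$, assuming neither an isoperimetric inequality nor the absence of minimal surfaces. The equality extends to all $p<3$ if an isoperimetric inequality holds for large sets, in particular if the isoperimetric mass is finite. Examples show that the threshold $p=2$ is optimal and that the topological assumption cannot be removed.
\end{abstract}
\maketitle

\noindent MSC (2020): 53C21, 31C12, 49Q20, 83C99.

\smallskip
\noindent\underline{Keywords}: isoperimetric mass, isocapacitary mass, scalar curvature, Green's function.

\section{Introduction}

In what follows, $(M,g)$ denotes a smooth Riemannian $3$-manifold which is complete, connected, orientable and noncompact, has one end, and has compact, possibly empty, boundary. We study the following invariants, due to L.~Benatti, M.~Fogagnolo and L.~Mazzieri \cite{BFM23}.

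\begin{definition}[Isocapacitary masses]
For $p\in[1,3)$ and a bounded set $\Omega\subset M$, let
\begin{gather*}
\capa_p(\Omega)=\inf\Big\{\frac1{4\pi}\Big(\frac{p-1}{3-p}\Big)^{p-1}\int_M|\nabla\varphi|^p\ :\ \varphi\in C_c^\infty(M),\ \varphi\ge1\text{ on }\Omega\Big\},\\
\mass p(\Omega)=\frac{1}{2\pi p\,\capa_p(\Omega)^{\frac2{3-p}}}\Big(|\Omega|-\frac{4\pi}3\capa_p(\Omega)^{\frac3{3-p}}\Big),
\end{gather*}
where $0^0=1$, and $\mass p(\Omega)=+\infty$ if $\capa_p(\Omega)=0$. The \emph{iso-$p$-capacitary mass} $\mass p$ is the supremum of $\limsup_j\mass p(\Omega_j)$ over the exhaustions $(\Omega_j)$ of $M$ by bounded sets.
\end{definition}

For $p=2$ this is J.~L.~Jauregui's mass \cite{Jau}. Taking $p=1$ and replacing $4\pi\capa_1(\Omega)$ with the perimeter $|\partial\Omega|$ gives G.~Huisken's isoperimetric mass $\miso$ \cite{Hui}. The identity $\mass1=\miso$ always holds \cite[Proposition 2.1]{Ben}.

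On asymptotically flat manifolds with nonnegative scalar curvature, these quantities were identified with the ADM mass in \cite{JL,CESY,BFM25,Jau,BFM23}. Benatti \cite[Theorem 1.2]{Ben} then compared them with no asymptotic chart. He proved that $\mass p=\miso$ for all $p\in[1,3)$ when the scalar curvature is nonnegative, the boundary is minimal, and two more conditions hold:
\begin{itemize}
\item there is no closed minimal surface in the interior of $M$;
\item the Euclidean-type isoperimetric inequality $|E|\le C|\partial E|^{3/2}$ holds for all bounded sets $E$.
\end{itemize}
To our knowledge this is the most general result available. It was recently used by Benatti and Fogagnolo \cite{BF} to identify $\miso$ with the mass of Mazurowski and Yao. Both conditions enter its proof, which relies on the inverse mean curvature flow and on the work of Jauregui and D.~A.~Lee \cite{JL}.

One would like to know whether the sign of the scalar curvature is enough. Our first theorem says that, under a mild topological restriction, it is enough for $p\le2$.

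\begin{theorem}\label{thm:main}
Let $(M,g)$ have nonnegative scalar curvature and minimal, possibly empty, boundary. Assume that $H_2(M;\R)$ is finite dimensional.
\begin{enumerate}
\item We have $\mass p=\miso$ for all $p\in[1,2]$.
\item We have $\mass p=\miso$ for all $p\in[1,3)$ if there is $C>0$ such that
\begin{equation}\label{eq:I}
|E|\le C(1+|\partial E|)^{3/2}\qquad\text{for every bounded }E\subset M.
\end{equation}
This is the case whenever $\miso<+\infty$.
\end{enumerate}
\end{theorem}

The assumption on $H_2$ is automatic if the interior of $M$ contains no closed minimal surface (Proposition \ref{prop:reduction}). Thus Theorem \ref{thm:main} contains the theorem of \cite{Ben}. It also shows, for instance, that Huisken's and Jauregui's masses agree for every complete metric of nonnegative scalar curvature on $\R^3$. Our second theorem says that neither the range in (1) nor the topological assumption can be dispensed with.

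\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item There is a complete metric of positive scalar curvature on $\R^3$ with $\miso=+\infty$ and $\mass p<+\infty$ for all $p\in(2,3)$.
\item There is a manifold $(M,g)$ with positive scalar curvature and no boundary such that $\miso=+\infty$ and $\mass p<+\infty$ for all $p\in(1,3)$.
\end{enumerate}
\end{theorem}

In particular, one of the masses can be $+\infty$ while another is not. This answers the second question in \cite[Section 5]{Ben} in the negative.

\medskip
In Section \ref{sec:mono} we show that $\mass p$ is nonincreasing in $p$ on every manifold. In Section \ref{sec:harm} we bound $\mass p$ from below by means of harmonic functions, which need not decay at infinity. Section \ref{sec:top} simplifies the topology. In Section \ref{sec:iso} we prove the equivalence under \eqref{eq:I}. Section \ref{sec:green} contains the main step towards Theorem \ref{thm:main}(1): if $\mass2<+\infty$, then Green's functions with distant poles can be used as coordinates, and \eqref{eq:I} follows. The examples are built in Section \ref{sec:ex}.

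Volume and area measures are omitted from integrals. If $|M|<+\infty$, then all capacities vanish by completeness and all masses are $+\infty$. \emph{We therefore assume from now on that $|M|=+\infty$.}

\section{The masses decrease with \texorpdfstring{$p$}{p}}\label{sec:mono}

This section proves the following statement. For $p=1$ and strongly $q$-nonparabolic manifolds it is \cite[Proposition 3.1]{Ben}, which builds on \cite{Jau,BFM23}.

\begin{proposition}\label{prop:mono}
On every $(M,g)$, we have $\mass q\le\mass p$ for $1\le p<q<3$.
\end{proposition}

It is convenient to use the radii $v(\Omega)=(3|\Omega|/4\pi)^{1/3}$ and $r_p(\Omega)=\capa_p(\Omega)^{1/(3-p)}$. Then
\[
\mass p(\Omega)=\frac2p\,(v-r_p)\,\frac{v^2+vr_p+r_p^2}{3r_p^2}.
\]
The last factor is at least $1/3$, and it tends to $1$ if $v\to+\infty$ while $v-r_p$ stays bounded. Hence
\begin{equation}\label{eq:radii}
\mass p=\inf_{K\text{ compact}}\ \sup_{\Omega\supseteq K}\ \frac2p\big(v(\Omega)-r_p(\Omega)\big).
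\end{equation}
For $p>1$ we write $p'=p/(p-1)$ and $\gamma_p=(3-p)/(p-1)$, so that $\gamma_p+1=2/(p-1)$.

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Let $m>\mass p$ be a real number. Choose a compact $K$ such that $r_p\ge v-pm/2$ for all bounded sets containing $K$. Fix $\Omega\supseteq K$ with $v=v(\Omega)$ large, and a competitor $\varphi$ for $\capa_q(\Omega)$ with normalized energy $r^{3-q}$. For a.e.\ $t\in(0,1)$ let $e_b(t)=\int_{\{\varphi=t\}}|\nabla\varphi|^{b-1}$, and define
\[
\frac{4\pi}3s(t)^3=|\Omega|+\int_t^1e_0,\qquad a(s(t))=4\pi s(t)^2\,e_q(t)^{-\frac1q}\,e_0(t)^{\frac1q-1}.
\]
Set $a(s)=0$ for $s>s(0)$. The coarea formula gives $v(\{\varphi\ge t\})\ge s(t)$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
e_p\le(4\pi s^2/a)^p\,e_0^{1-p},
\end{equation}
with equality if $p$ is replaced by $q$. It also gives $\int_M|\nabla\varphi|^q\ge(\int_0^1e_q^{-1/(q-1)})^{1-q}$. Since $e_0\,dt=-4\pi s^2ds$, the latter reads
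\begin{equation}\label{eq:resist}
r^{-\gamma_q}\le\gamma_q\int_v^\infty a^{q'}s^{-\gamma_q-1}\,ds .
\end{equation}
We claim that, with $C=C(p,q,m)$,
\begin{equation}\label{eq:claim}
\int_v^\infty(a^{q'}-1)s^{-\gamma_q-1}\,ds\le\frac{qm}2v^{-\gamma_q-1}+Cv^{-\gamma_q-2}.
\end{equation}
Together with \eqref{eq:resist}, this yields $r\ge v-qm/2-C/v$, and so $\mass q\le m$ by \eqref{eq:radii}.

If $p=1$, then $e_1(t)\ge4\pi\capa_1(\{\varphi\ge t\})\ge4\pi(s-m/2)^2$. By \eqref{eq:holder}, $a^{q'}-1\le q'm/s+C/s^2$, and \eqref{eq:claim} follows.

If $p>1$, we test the capacity of $\{\varphi\ge t\}$ with functions of $\varphi$, as in \cite[Section 2.2]{Maz}, and use \eqref{eq:holder}:
\[
\Big(s(t)-\frac{pm}2\Big)^{-\gamma_p}\ge r_p(\{\varphi\ge t\})^{-\gamma_p}\ge\gamma_p\int_0^t\Big(\frac{e_p}{4\pi}\Big)^{-\frac1{p-1}}\ge\gamma_p\int_{s(t)}^\infty a^{p'}\tau^{-\gamma_p-1}d\tau .
\]
Hence $J(s)=\int_s^\infty(a^{p'}-1)\tau^{-\gamma_p-1}d\tau\le\frac{pm}2s^{-\gamma_p-1}+Cs^{-\gamma_p-2}$ for all $s\ge v$. As $\gamma_p>\gamma_q$, an integration by parts gives
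\begin{align*}
\int_v^\infty(a^{p'}-1)s^{-\gamma_q-1}ds&=v^{\gamma_p-\gamma_q}J(v)+(\gamma_p-\gamma_q)\int_v^\infty s^{\gamma_p-\gamma_q-1}J(s)\,ds\\
&\le\frac{pm}2\,\frac{q-1}{p-1}\,v^{-\gamma_q-1}+Cv^{-\gamma_q-2}.
\end{align*}
By concavity $a^{q'}-1\le\frac{q'}{p'}(a^{p'}-1)$, and \eqref{eq:claim} follows again.
\end{proof}

\begin{lemma}\label{lem:basic}
If $\miso<+\infty$, then \eqref{eq:I} holds. If $\mass2<+\infty$, then there is $\Lambda>0$ such that
\begin{equation}\label{eq:Ssharp}
v(\Omega)\le\capa_2(\Omega)+\Lambda\qquad\text{for every bounded }\Omega.
\end{equation}
If either \eqref{eq:I} or \eqref{eq:Ssharp} holds, then
\begin{equation}\label{eq:S}
v(\Omega)\le C(1+\capa_2(\Omega))\qquad\text{for every bounded }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
For the first two assertions, take the union with a large fixed compact set and use the subadditivity of perimeter and capacity. If \eqref{eq:I} holds and $v(\Omega)$ is large, then $e_1\ge s^2/C$ in the previous proof. Thus $a\le C$, and \eqref{eq:resist} with $q=2$ gives \eqref{eq:S}.
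\end{proof}

\section{A lower bound through harmonic functions}\label{sec:harm}

\begin{definition}
We call $(M,g)$ \emph{simple} if its scalar curvature is nonnegative, $\partial M$ is minimal, and every closed connected two-sided surface $\Sigma$ embedded in the interior separates $M$. For such a smooth $\Sigma$, let $N$ and $\Omega$ be the closures of the unbounded and of the bounded component of $M\setminus\Sigma$. We call $\Sigma$ \emph{admissible} if all the components of $\partial M\cap N$ are spheres.
\end{definition}

If $\Sigma$ is admissible, then a compact connected two-sided surface properly embedded in $N$, with boundary on $\partial M$, also separates $N$. Indeed, discs in $\partial M$ complete it to a $2$-cycle, and in a simple manifold $2$-cycles have zero intersection number with all loops. In particular, if a compact surface splits $N$ into two connected sides, then it is connected.

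Assume \eqref{eq:S}. Then $M$ is nonparabolic, so $c=\capa_2(\Omega)>0$. Exhaust $N$ by smooth compact connected domains $D_k$ which contain a neighborhood of $\partial N$ and have connected complement. The outer boundary $\Gamma_k$ of $D_k$ is then connected. Let $\bar u_k$ be the harmonic function on $D_k$ with boundary conditions
\begin{equation}\label{eq:bc}
\bar u_k=1\ \text{ on }\Sigma,\qquad \bar u_k=0\ \text{ on }\Gamma_k,\qquad\partial_n\bar u_k=0\ \text{ on }\partial M\cap N .
\end{equation}
The $\bar u_k$ increase to the capacitary potential $u>0$ of $\Omega$, and $\nabla\bar u_k\to\nabla u$ in $L^2$. It follows that $\int_{\{u=s\}}|\nabla u|=4\pi c$ for a.e.\ $s\in(0,1)$. It also follows that compact subsets of $\{u>s\}$ have capacity at most $c/s$. By \eqref{eq:S} the sets $\{u>s\}$ have finite volume, although they might be unbounded. We put
\begin{equation}\label{eq:Phi}
\rho=\frac cu,\qquad\Phi=\nabla^2\rho-\frac{|\nabla\rho|^2g-d\rho\otimes d\rho}\rho ,
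\end{equation}
so that $\int_{\{\rho=t\}}|\nabla\rho|=4\pi t^2$ for a.e.\ $t>c$, and $|\nabla|\nabla\rho||\le|\Phi|$. Let $H$ be the mean curvature of $\Sigma$ for the normal pointing into $N$, and let
\[
W=\frac1{16\pi}\int_\Sigma H_+^2,\qquad \mu(t)=\frac c2(1-W)+\frac1{16\pi}\int_{\{\rho<t\}}\frac{|\Phi|^2}{|\nabla\rho|}.
\]
Integrals with a gradient in the denominator are always taken over the set where that gradient is nonzero.

\begin{proposition}\label{prop:key}
Let $(M,g)$ be simple and satisfy \eqref{eq:S}, and let $\Sigma$ be admissible. Then $\mass p\ge\mu(+\infty)$ for every $p\in[2,3)$.
\end{proposition}

The computation behind this result is known. It combines D.~Stern's identity \cite{Ste,BS} with the weights found by O.~Munteanu and J.~Wang \cite{MW} and by V.~Agostiniani, Mazzieri and F.~Oronzio \cite{AMO}; see also \cite{Mia}. A comparison with isocapacitary masses appears in \cite{BFM23}, where the potential must vanish at infinity and satisfy an integral gradient estimate. We have neither property. We approximate $u$ instead by functions whose gradient is small on $\Gamma_k$. Their equation is modelled on spacetime harmonic functions \cite{HKK}, with a coefficient of the kind used for M.~Gromov's $\mu$-bubbles \cite{Gro}.

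\begin{lemma}\label{lem:approx}
There are smooth functions $h_k>0$ and $0\le u_k\le1$ on $D_k$, with $u_k$ satisfying \eqref{eq:bc}, such that:
\begin{enumerate}
\item $0\le\Delta u_k\le h_k|\nabla u_k|$, and the regular level sets of $u_k$ are connected;
\item $u_k\to u$ in $C^2_{\rm loc}(N)$;
\item $\int_{D_k}h_k^2|\nabla u_k|+\int_{\Gamma_k}\big(|\nabla u_k|^2+|H||\nabla u_k|\big)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be a smooth function on $D_k$ that equals $\dist(\cdot,\Gamma_k)$ near $\Gamma_k$ and satisfies $d\ge\frac12\dist(\cdot,\Gamma_k)$ and $|\nabla d|\le2$. For $\delta,\eta>0$ to be chosen, let
\[
h_k=\frac4{d+\delta},\qquad\omega(\xi)=\sqrt{|\xi|^2+\eta^2}-\eta .
\]
Then $|\nabla h_k|\le h_k^2/2$ and $(|\xi|-\eta)_+\le\omega(\xi)\le|\xi|$. We solve $\Delta u_k=h_k\,\omega(\nabla u_k)$ with the conditions \eqref{eq:bc}. This equation can be read as a linear one with drift bounded by $h_k$. The maximum principle and $W^{2,q}$ estimates therefore give a priori bounds, and the Leray--Schauder theorem provides a smooth solution with $0\le u_k\le1$. By the strong maximum principle and Hopf's lemma, for $s\in(0,1)$ each component of $\{u_k>s\}$ contains $\Sigma$, and each component of $\{u_k<s\}$ contains $\Gamma_k$. Both sets are thus connected, which proves (1).

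Whatever $\delta$ and $\eta$ are, $h_k\to0$ in $C^1_{\rm loc}$. By elliptic estimates, $u_k$ subconverges in $C^2_{\rm loc}$ to a harmonic function $u_\infty\ge0$ with the same conditions on $\partial N$. Comparison gives $u_k\le\bar u_k\le u_\infty$ for all $k$. Hence $u_\infty=u$, which proves (2).

Choose $d_0$ so small that, on $\{d\le d_0\}$, $d$ is the distance from $\Gamma_k$ and $2d_0|\Delta d|\le1$. For $\delta\le d_0$ and $\eta<\delta/d_0^2$, the function $f=((d+\delta)^2-\delta^2)/d_0^2$ satisfies on this collar
\[
\Delta f\le\frac4{d_0^2}<\frac8{d_0^2}-\frac{4\eta}\delta\le h_k\,\omega(\nabla f).
\]
Since $f\ge u_k$ on the boundary of the collar, $f\ge u_k$ inside. Therefore $|\nabla u_k|\le2\delta/d_0^2$ on $\Gamma_k$. Fix $\delta$ so that this bound makes the boundary integral in (3) at most $1/k$. Then fix $\eta$ so that also $\eta\int_{D_k}h_k^2\le1/k$. The outer normal derivative of $u_k$ is nonpositive on $\Gamma_k$, so
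\[
\int_{D_k}h_k^2|\nabla u_k|\le\frac1k+\int_{D_k}h_k\Delta u_k\le\frac1k+\frac12\int_{D_k}h_k^2|\nabla u_k|+\int_\Sigma h_k|\nabla u_k| .
\]
The last term tends to zero by (2), and (3) follows.
\end{proof}

\begin{lemma}\label{lem:level}
For a.e.\ $t>c$ we have $\int_{\{\rho=t\}}|\nabla\rho|^2\le4\pi t^2-4\pi t\,\mu(t)$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1)$ and a value $s\in(0,1)$ which is regular for $u$ and for all the $u_k$. On $D_k$ put $w=u_k+\sigma$, $X=|\nabla w|$ and $\nu=\nabla w/X$. Let
\[
b=s+\sigma,\qquad\alpha(w)=\max\{w,b\}^{-2},\qquad\beta=-\alpha'-\frac{3\alpha}w .
\]
Where $X>0$, the Bochner formula and the Gauss equation give, for $Z=\nabla X-(\Delta w)\nu$,
\[
\dive Z=\frac{|\nabla^2w|^2-(\Delta w)^2}{2X}+\Big(\frac{\Sc}2-\mathcal K\Big)X .
\]
Here $\Sc$ is the scalar curvature and $\mathcal K$ is the Gauss curvature of the level sets. To handle critical points, let $X_\eps=(X^2+\eps^2)^{1/2}$ and $Z_\eps=(\nabla^2w(\nabla w)-\Delta w\nabla w)/X_\eps$. Then
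\[
\dive Z_\eps=\frac{|\nabla^2w|^2-(\Delta w)^2+\Ric(\nabla w,\nabla w)}{X_\eps}-\frac{|\nabla^2w(\nabla w)|^2-\Delta w\,\nabla^2w(\nabla w,\nabla w)}{X_\eps^3}.
\]
Since $|\Delta w|\le h_kX$, this is bounded below uniformly in $\eps$ and is nonnegative where $X=0$. So we may integrate $\dive(\alpha Z_\eps)$ and let $\eps\to0$ by Fatou's lemma.

Let $n$ be the outer normal of $D_k$. We have $\langle Z,n\rangle=HX$ on $\Sigma$ and $|\langle Z,n\rangle|=|H|X$ on $\Gamma_k$. The level sets meet $\partial M$ orthogonally and $\partial M$ is minimal. Hence, on $\partial M$, $\langle Z,n\rangle=-X\langle\nabla_\nu n,\nu\rangle=Xk_g$, where $k_g$ is the geodesic curvature of the boundary of the level set. By Sard's theorem, Lemma \ref{lem:approx}(1) and Gauss--Bonnet, $\int\mathcal K+\int k_g\le4\pi$ on almost every level set. The coarea formula now gives
\begin{multline*}
\int_{D_k}\Big[\alpha\frac{|\nabla^2w|^2-(\Delta w)^2}{2X}+\alpha'X(w_{\nu\nu}-\Delta w)\Big]\\
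\le\frac{8\pi}b-\frac{4\pi}{1+\sigma}+\int_\Sigma\frac{HX}{(1+\sigma)^2}+\frac1{\sigma^2}\int_{\Gamma_k}|H|X,
\end{multline*}
where $w_{\nu\nu}=\nabla^2w(\nu,\nu)$ and we used $\int_\sigma^{1+\sigma}\alpha\le2/b-1/(1+\sigma)$.

The function $\beta$ satisfies $\beta'=3\alpha/w^2$ for $w\ne b$, and it jumps by $2b^{-3}$ at $b$. Let $F_k(s)=\int_{\{u_k=s\}}X^2$. The divergence theorem for $\beta X\nabla w$ gives
\[
\int_{D_k}\Big[\frac{3\alpha X^3}{w^2}+\beta X(w_{\nu\nu}+\Delta w)\Big]+\frac{2F_k(s)}{b^3}\le-\int_\Sigma\frac{X^2}{(1+\sigma)^3}+\frac3{\sigma^3}\int_{\Gamma_k}X^2 .
\]
The tensor $T(w)=\nabla^2w-(3\,dw\otimes dw-X^2g)/w$ has
\[
|T(w)|^2=|\nabla^2w|^2-\frac{2X^2}w(3w_{\nu\nu}-\Delta w)+\frac{6X^4}{w^2}.
\]
We add the two inequalities and use $Hy-y^2\le H_+^2/4$ on $\Sigma$, with $y=X/(1+\sigma)$. This yields
\begin{equation}\label{eq:sum}
\int_{D_k}\alpha\frac{|T(w)|^2}{2X}+\frac{2F_k(s)}{b^3}\le\frac{8\pi}b-\frac{4\pi(1-W)}{1+\sigma}+C_\sigma\mathcal E_k,
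\end{equation}
where $C_\sigma$ depends only on $\sigma$, and $\mathcal E_k=\int_{D_k}(h_k^2X+h_kX^2)+\int_{\Gamma_k}(X^2+|H|X)$.

By Lemma \ref{lem:approx}(3) and the Cauchy--Schwarz inequality, $\mathcal E_k\le o(1)\,(1+\int_{D_k}X^3)^{1/2}$. On the other hand, \eqref{eq:sum} holds for a.e.\ $s$, so $\int_{D_k}X^3=\int_0^1F_k\le C(1+C_\sigma\mathcal E_k)$. Therefore $\mathcal E_k\to0$. Let $k\to+\infty$ and then $\sigma\to0$ in \eqref{eq:sum}. By Lemma \ref{lem:approx}(2) and Fatou's lemma,
\[
\int_{\{u>s\}}\frac{|T(u)|^2}{2u^2|\nabla u|}+\frac2{s^3}\int_{\{u=s\}}|\nabla u|^2\le\frac{8\pi}s-4\pi(1-W).
\]
Since $\Phi=-c\,T(u)/u^2$, multiplying by $c^2/(2s)$ gives the statement with $t=c/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $m<\mu(+\infty)$. For a.e.\ large $t$, Lemma \ref{lem:level} says that $|\nabla\rho|$ has mean at most $1-m/t$ for the probability measure with density $|\nabla\rho|/(4\pi t^2)$ on $\{\rho=t\}$. As $0\le p-2<1$, Jensen's inequality gives
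\[
\int_{\{\rho=t\}}\frac1{|\nabla\rho|}\ge4\pi t^2\Big(1+\frac{2m}t\Big),\qquad\int_{\{\rho=t\}}|\nabla\rho|^{p-1}\le4\pi t^2\Big(1-\frac{(p-2)m}t\Big).
\]
Let $\Omega_t=\Omega\cup\{\rho<t\}$. By the first inequality, $v(\Omega_t)\ge t+m-o(1)$. By the second, the function $\psi=\min\{1,(t/\rho)^{\gamma_p}\}$, extended by $1$ to $\Omega$, has normalized $p$-energy at most
\[
t^{3-p}\Big(1-\frac{(3-p)(p-2)m}{2t}\Big).
\]
The functions $(\psi-\eps)_+/(1-\eps)$ vanish outside a set of finite volume. They thus belong to $W^{1,p}(M)$, in which $C_c^\infty(M)$ is dense by completeness. So every compact subset of $\Omega_t$ has $r_p\le t-(p-2)m/2+o(1)$. For large $t$, we can choose such a subset that contains a given compact set and has almost all the volume of $\Omega_t$. Then \eqref{eq:radii} gives $\mass p\ge m$.
\end{proof}

We record two consequences. The first is needed only to deal with boundary components of positive genus.

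\begin{corollary}\label{cor:perimeter}
If $(M,g)$ is simple and $\mass2<+\infty$, then $|\partial\Omega_j|\to+\infty$ along every exhaustion $(\Omega_j)$.
\end{corollary}

\begin{proof}
Choose a connected $\Sigma$ enclosing $\partial M$. It is admissible, and \eqref{eq:S} holds by Lemma \ref{lem:basic}. By Proposition \ref{prop:key}, the function $\varphi=\min\{1,(3-|\nabla\rho|)_+\}$ has $\nabla\varphi\in L^2(N)$. For large $t$ let
\[
Y=\varphi\,\min\{1,(\rho/t-1)_+\}\,\rho^{-2}\nabla\rho .
\]
This field is tangent to $\partial M$ and $|Y|\le3/t^2$. Moreover $\dive(\rho^{-2}\nabla\rho)=0$ and $\int_{\{\rho>t\}}\rho^{-4}|\nabla\rho|^2=4\pi/t$. By Lemma \ref{lem:level} and Markov's inequality, $\{|\nabla\rho|\le2\}$ has probability at least $1/3$ on almost every level set beyond $t$, for the measure used above. Hence $\dive Y$ is integrable, and
\[
\frac3{t^2}\liminf_j|\partial\Omega_j|\ge\int_N\dive Y\ge\frac{4\pi}3-\Big(\frac{4\pi}t\Big)^{1/2}\|\nabla\varphi\|_{L^2}.
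\]
Now let $t\to+\infty$.
\end{proof}

For $x$ in the interior of $M$, let $G_x$ be the minimal positive solution of $\Delta G_x=-4\pi\delta_x$ with Neumann conditions on $\partial M$. Put $\rho_x=1/G_x$, so that $\rho_x(y)=\rho_y(x)$, and define $\Phi_x$ from $\rho_x$ as in \eqref{eq:Phi}.

\begin{corollary}\label{cor:green}
Let $(M,g)$ be simple and satisfy \eqref{eq:S}, and let $\partial M$ be a possibly empty union of spheres. For every $x$, every $p\in[2,3)$ and a.e.\ $t>0$,
\[
\int_{\{\rho_x=t\}}|\nabla\rho_x|=4\pi t^2,\qquad\int_{\{\rho_x=t\}}|\nabla\rho_x|^2\le4\pi t^2,\qquad\int_M\frac{|\Phi_x|^2}{|\nabla\rho_x|}\le16\pi\,\mass p .
\]
In particular, $\mass p\ge0$.
\end{corollary}

\begin{proof}
By the expansion of $G_x$ at its pole, for small $c$ the surface $\Sigma=\{\rho_x=c\}$ is a nearly round sphere, and $W\to1$ as $c\to0$. The ball it bounds has potential $cG_x$ and capacity $c$. Apply Lemma \ref{lem:level} and Proposition \ref{prop:key}, and let $c\to0$.
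\end{proof}

\section{Reduction to simple manifolds}\label{sec:top}

We say that two manifolds \emph{have the same end} if they are isometric outside compact sets. They then have the same masses, by \eqref{eq:radii}. Moreover, \eqref{eq:I} holds on one if and only if it holds on the other, since it suffices to check it on sets containing a fixed compact set.

\begin{proposition}\label{prop:reduction}
Let $(M,g)$ have nonnegative scalar curvature and minimal boundary.
\begin{enumerate}
\item If $\dim H_2(M;\R)<\infty$, then $M$ has the same end as a simple manifold.
\item If the interior of $M$ contains no closed minimal surface, then $\dim H_2(M;\R)<\infty$.
\item If $M$ is simple and $|\partial\Omega_j|\to+\infty$ along every exhaustion, then $M$ has the same end as a simple manifold whose boundary is a union of spheres.
\end{enumerate}
\end{proposition}

This plays the role of the exterior region of \cite[Section 4]{HI}. We have no barriers at infinity, and use the next lemma in their place. It goes back to Gromov and H.~B.~Lawson \cite[Section 8]{GL}. We include a short proof.

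\begin{lemma}\label{lem:area}
In a $3$-manifold with nonnegative scalar curvature, a complete, connected, orientable, two-sided stable minimal surface $S$ of finite area is compact.
\end{lemma}

\begin{proof}
Suppose that $S$ is noncompact. By \cite{FCS} it has a positive Jacobi field $e^f$, and the Gauss equation gives $\mathcal K-\Delta f\ge|\nabla f|^2$. The metric $\tilde g=e^{2f}g_S$ is complete \cite{FC}, and its curvature measure is $(\mathcal K-\Delta f)\,dA$. If $\tilde g$ is flat, then $f$ is constant, so $S$ is flat and has infinite area. Otherwise $S$ is conformal to $\mathbb C$, and $\tilde g$ has total curvature at most $2\pi$ by the Cohn-Vossen inequality. Write $\tilde g=e^{2\phi}(dt^2+d\theta^2)$ with $z=e^{t+i\theta}$, and denote averages in $\theta$ by a bar. By Gauss--Bonnet, $2\pi\bar\phi'(t)$ is at least the total curvature of $\{|z|>e^t\}$. Thus $\bar\phi'(t)\ge\int_t^\infty(\bar f')^2$, and for $t\ge1$
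\[
\bar\phi(t)-\bar f(t)\ge-C+\int_1^t\big(s\bar f'(s)^2-\bar f'(s)\big)ds\ge-C-\frac14\log t .
\]
By Jensen's inequality, $|S|\ge2\pi\int_1^\infty e^{2(\bar\phi-\bar f)}dt=+\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Exhaust $M$ by smooth compact connected domains $D_k\supset\partial M$ with connected complement and outer boundary $\Gamma_k$. Choose metrics $g_k\ge g$ on $D_k$ which agree with $g$ at distance greater than $1$ from $\Gamma_k$ and make $\Gamma_k$ strictly mean convex. Area can then be minimized in homology classes of $(D_k,g_k)$. Each component of a minimizer is a smooth, closed, two-sided stable minimal surface, which either lies in the interior or is a component of $\partial M$.

Let $S_k\subset D_k$ be such components, with bounded area and meeting a fixed compact set. By the curvature estimate for stable surfaces \cite{Sch}, a subsequence converges, as pointed immersions, to a complete stable minimal surface of finite area. The limit is compact by Lemma \ref{lem:area}. Along the subsequence, the connected surfaces $S_k$ thus stay in a fixed compact set. It follows that $S_k$ lies in the region where $g_k=g$ for all large $k$.

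\smallskip
(1) and (2). Suppose that $M$ is not simple. Then some closed oriented surface has nonzero intersection number with some loop. Minimize area in its homology class, and select a component $S_k$ having nonzero intersection number with that loop. For large $k$, $S_k$ is a nonseparating closed minimal surface in the interior of $(M,g)$. Cutting along it gives a connected manifold with minimal boundary and the same end. Disjoint two-sided closed surfaces whose union does not disconnect $M$ are linearly independent in $H_2(M;\R)$. So we can cut only finitely many times, which proves (1). Under the assumption of (2), the same argument shows that $M$ is simple. Since $M$ has one end, $H_2(M;\R)$ is then generated by the components of $\partial M$.

\smallskip
(3) Assume $\partial M\neq\varnothing$. Choose a compact connected $K\supset\partial M$ such that all bounded sets containing $K$ have perimeter greater than $|\partial M|$. Among the regions $U\subset D_k$ containing a neighborhood of $\Gamma_k$, minimize the $g_k$-area of $\partial U\setminus\Gamma_k$, including the part on $\partial M$. Let $U_k$ be a minimizer of least volume. It is connected, because components not touching $\Gamma_k$ can be dropped.

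An interior component $S$ of $\partial U_k$ bounds a compact region of $M$. This region meets $\partial M$, since otherwise $S$ could be discarded. It does not contain $K$, since $|S|\le|\partial M|$. Hence $S$ meets $K$. For large $k$, the manifold $M'=\overline{U_k}\cup(M\setminus D_k)$, with the metric $g$, is therefore simple and has stable boundary.

Suppose that a component of $\partial M'$ is not a sphere. By \cite{FCS}, it is a torus whose Jacobi operator is the Laplacian. We argue as in \cite{CG}. A collar of this torus in $M'$ is foliated by tori $S_t$ of constant mean curvature $H(t)$, with lapse $\phi_t>0$. The variation formula for $H$ and the Gauss equation give $H'(t)\int_{S_t}\phi_t^{-1}\le2\pi\chi(S_t)=0$. So $H(t)\le0$ and $|S_t|\le|S_0|$, which contradicts the choice of $U_k$.
\end{proof}

\section{The masses agree under an isoperimetric inequality}\label{sec:iso}

\begin{proposition}\label{prop:iso}
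Let $(M,g)$ be simple and satisfy \eqref{eq:I}, and let $\partial M$ be a possibly empty union of spheres. Then $\miso\le\mass p$ for every $p\in[2,3)$.
\end{proposition}

The idea that bounds on the Hawking mass control $\miso$ is due to Huisken, and was carried out in \cite{JL} by mean curvature flow. We use a variational problem instead, in the spirit of \cite{Bra,CESY}. An obstacle does no harm, because Proposition \ref{prop:key} involves only the positive part of the mean curvature.

\begin{lemma}\label{lem:maximizer}
Assume \eqref{eq:I} and let $0<m<\miso$. There are compact sets $E$ in the interior of $M$, with boundary of class $W^{2,q}$ for all $q<\infty$ and with $|\partial E|=4\pi r^2$ arbitrarily large, such that
\[
|E|\ge\frac{4\pi}3r^3\qquad\text{and}\qquad H\le\frac2{r+m}\quad\text{a.e.\ on }\partial E.
\]
\end{lemma}

\begin{proof}
Let $\Theta(A)=A^{3/2}/(6\sqrt\pi)+mA/2$ and $\mathcal F(E)=|E|-\Theta(|\partial E|)$. Perimeters diverge along exhaustions by \eqref{eq:I}. Hence there is an exhaustion by smooth sets with $\mathcal F(\Omega_j)\ge\eps|\partial\Omega_j|\to+\infty$ for some $\eps>0$. Removing a fixed collar of $\partial M$ changes $\mathcal F$ by $O(|\partial\Omega_j|^{1/2})$. So we find smooth compact sets $\Omega$ in the interior with $\mathcal F(\Omega)$ arbitrarily large.

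Let $E$ maximize $\mathcal F$ among the subsets of $\Omega$ of finite perimeter. Then $|E|\ge\mathcal F(\Omega)+\Theta(|\partial E|)$. This gives the volume bound, and shows through \eqref{eq:I} that $r$ is large. For any set $F$ we have $|\partial(F\cap\Omega)|\le|\partial F|+C_\Omega|F\setminus\Omega|$, by the divergence theorem applied to an extension of the normal of $\partial\Omega$. Since $\Theta'\ge m/2$, maximality gives $|\partial E|\le|\partial F|+C|E\triangle F|$. Thus $\partial E$ is a closed $C^{1,\alpha}$ surface \cite[Theorem 21.8 and Chapter 28]{Mag} with bounded weak mean curvature, and so it is of class $W^{2,q}$. The flow of a vector field pointing into $E$ produces competitors. The first variation then yields $H\le1/\Theta'(4\pi r^2)=2/(r+m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
By Lemma \ref{lem:basic} and Corollary \ref{cor:green}, $\mass p\ge0$. So we may assume that $\miso>0$ and $\mass p<+\infty$. By \eqref{eq:S}, there is $\kappa>0$ such that
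\begin{equation}\label{eq:kappa}
\capa_2(F)\ge(\kappa-o(1))\,v(F)\qquad\text{as }|F|\to+\infty.
\end{equation}
We claim that $\kappa\,\miso\le\mass p$ for every such $\kappa$.

Take $0<m<\miso$ and $E$ as in Lemma \ref{lem:maximizer}, with $r\to+\infty$. Call a component of $E$ small if its perimeter is less than $36\pi m^2$. Sort the small components into groups of total perimeter at most $1+36\pi m^2$, all but one of which have total perimeter at least $1$. Applying \eqref{eq:I} to each group shows that the small components have total volume $O(r^2)$. The others have total volume at least $(1-o(1))\frac r3|\partial E|$. One of them, say $E'$, therefore satisfies
\[
|\partial E'|=4\pi\tau^2,\qquad 3m\le\tau\le r,\qquad v(E')^3\ge(1-o(1))\,r\tau^2 .
\]
In particular $|E'|\to+\infty$, and $\capa_2(E')\ge(\kappa-o(1))\tau$.

Let $\Sigma\subseteq\partial E'$ be the frontier of the unbounded component of $M\setminus E'$. It is connected because $M$ is simple and $E'$ is connected. It has $W\le\tau^2/(r+m)^2$. We apply Proposition \ref{prop:key} to smooth surfaces converging to $\Sigma$ in $W^{2,q}$, $q>2$, along which $W$ and the capacity converge. We obtain
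\[
\mass p\ge(\kappa-o(1))\,\frac\tau2\Big(1-\frac{\tau^2}{(r+m)^2}\Big).
\]
The right-hand side is concave in $\tau\in[3m,r]$. As $r\to+\infty$, its values at the two endpoints tend to $3\kappa m/2$ and $\kappa m$. Hence $\mass p\ge\kappa m$, which proves the claim.

The claim gives $\miso<+\infty$, and so $\mass2<+\infty$ by Proposition \ref{prop:mono}. By \eqref{eq:Ssharp}, we may then take $\kappa=1$ in \eqref{eq:kappa}. A second use of the claim ends the proof.
\end{proof}

\section{Finite mass forces an isoperimetric inequality}\label{sec:green}

\begin{proposition}\label{prop:green}
Let $(M,g)$ be simple, and let $\partial M$ be a possibly empty union of spheres. If $\mass2<+\infty$, then \eqref{eq:I} holds.
\end{proposition}

Given a large set, we look for three poles such that the map $(\rho_{x_1},\rho_{x_2},\rho_{x_3})$ is uniformly nondegenerate on a definite portion of it. We cut out this portion along a level set of small area, as C.~Dong and A.~Song do with harmonic coordinates on asymptotically flat manifolds \cite{DS}, and use the isoperimetric inequality of $\R^3$. As there is no chart at infinity to suggest the poles, we find them by a counting argument.

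The assumptions of Proposition \ref{prop:green} are in force until the end of its proof. Constants denoted by $C$ depend only on $(M,g)$. We write
\[
B_x(t)=\{\rho_x<t\},\qquad Z_x=\big\{\,\big||\nabla\rho_x|-1\big|\ge1/2\,\big\}.
\]
The functions $\rho_x$ and $\rho_x\nabla\rho_x$ are locally Lipschitz, and $|\nabla\rho_x|\to1$ at $x$. By completeness, \eqref{eq:S} implies
\begin{equation}\label{eq:Sob}
|\{\psi\ge1\}|^{1/3}\le C_S\Big(1+\int_M|\nabla\psi|^2\Big)\qquad\text{for all continuous }\psi\in W^{1,2}(M).
\end{equation}

\begin{lemma}\label{lem:balls}
For every $x$ and every $t\ge1$,
\[
\frac{4\pi}3t^3\le|B_x(t)|\le\frac{4\pi}3(t+\Lambda)^3,\qquad\int_{B_x(t)}(|\nabla\rho_x|-1)^2\le Ct^2,\qquad\int_{\{|\nabla\rho_x|\le2\}}|\Phi_x|^2\le C,
\]
and $|Z_x|\le C$.
\end{lemma}

\begin{proof}
The bound on $\Phi_x$ is contained in Corollary \ref{cor:green}. Compact subsets of $B_x(t)$ have capacity at most $t$, so \eqref{eq:Ssharp} gives the upper volume bound. Let $X=|\nabla\rho_x|$. By Corollary \ref{cor:green} and the coarea formula,
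\[
\int_{B_x(t)}(X-1)^2(2X+1)=\int_{B_x(t)}(2X^3-3X^2+1)\le|B_x(t)|-\frac{4\pi}3t^3 .
\]
This gives the lower volume bound and the second estimate. Finally, let
\[
\psi=\min\{1,2|X-1|\}\cdot\min\{1,(2-\rho_x/t)_+\}.
\]
This function equals $1$ on $Z_x\cap B_x(t)$ and vanishes outside $B_x(2t)$. It satisfies $|\nabla\psi|\le2|\Phi_x|\mathbf 1_{\{X\le2\}}+3|X-1|/t$, so its energy is at most $C$. Apply \eqref{eq:Sob} and let $t\to+\infty$.
\end{proof}

The next lemma says that a function of bounded energy which equals $1$ on a large set cannot vanish on most of a small ball around the pole. It matters that $\theta$ depends neither on $L$ nor on $\eps$.

\begin{lemma}\label{lem:spread}
There is $\theta>0$, depending only on $(M,g)$, with the following property. For all $L>0$ and $\eps\in(0,1)$ there are $V_0,R_0>0$ such that, if $R\ge R_0$, $x$ is any pole, and $\varphi:M\to[0,1]$ is locally Lipschitz with
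\[
\tfrac14\le|\nabla\rho_x|\le2\ \text{ on }\{\varphi>0\},\qquad\int_{B_x(5R)}|\nabla\varphi|^2\le L,\qquad|\{\varphi=1\}\cap B_x(3R)|\ge V_0,
\]
then $|\{\varphi>0\}\cap B_x(\eps R)|>\theta(\eps R)^3$.
\end{lemma}

\begin{proof}
We drop the subscript $x$. We first adapt the usual derivation of volume growth from a Sobolev inequality \cite{Car}. Let $\lambda=1/(2C_S)$ and $b=8/\sqrt\lambda$. Put $a_k=2^kV_0^{1/3}$ and define
\[
t_0=1,\quad t_{k+1}=t_k-\Big(\frac{4L}{\lambda a_k}\Big)^{1/2},\qquad s_0=3R,\quad s_{k+1}=s_k+ba_k,\qquad A_k=\{\varphi\ge t_k\}\cap B(s_k).
\]
Choose $V_0$ so large that $a_0\ge2C_S$ and $t_k\ge1/2$ for all $k$, and let $R\ge ba_0$. Note that $s_k\le3R+ba_k$.

We show by induction that $|A_k|\ge a_k^3$ as long as $ba_k\le R$. This holds for $k=0$. Assume it for $k$, with $ba_{k+1}\le R$, and apply \eqref{eq:Sob} to
\[
\psi=\Big(\min\Big\{1,\ \frac{\varphi-t_{k+1}}{t_k-t_{k+1}},\ \frac{s_{k+1}-\rho}{ba_k}\Big\}\Big)_+ .
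\]
This function equals $1$ on $A_k$ and vanishes outside $A_{k+1}$, so
\[
\lambda a_k\le\int_M|\nabla\psi|^2\le\frac{\lambda a_k}4+\frac{4|A_{k+1}|}{b^2a_k^2}.
\]
Hence $|A_{k+1}|\ge12a_k^3\ge a_{k+1}^3$. Taking the last $k$ with $ba_k\le R$, we find
\begin{equation}\label{eq:growth}
|\{\varphi\ge1/2\}\cap B(4R)|\ge(R/2b)^3 .
\end{equation}

Now consider $\mathcal A(t)=t^{-3}\int_{B(t)}\varphi|\nabla\rho|^2$. By \eqref{eq:growth}, $\mathcal A(4R)\ge5\theta$ for some $\theta>0$ depending only on $b$. The vector field
\[
Y=\Big(\min\Big\{1,\frac{\rho^3}{(\eps R)^3}\Big\}-\min\Big\{1,\frac{\rho^3}{(4R)^3}\Big\}\Big)\frac{\nabla\rho}{\rho^2}
\]
is tangent to $\partial M$ and vanishes outside $B(4R)$. It satisfies
\[
\dive Y=3|\nabla\rho|^2\Big(\frac{\mathbf 1_{B(\eps R)}}{(\eps R)^3}-\frac{\mathbf 1_{B(4R)}}{(4R)^3}\Big),\qquad\int_M|Y|^2\le\frac C{\eps R}.
\]
Both $\varphi Y$ and its divergence are integrable, so the latter has zero integral by completeness. Thus $|\mathcal A(\eps R)-\mathcal A(4R)|\le C(L/\eps R)^{1/2}$. For large $R$ we get $\mathcal A(\eps R)>4\theta$. Since $\varphi|\nabla\rho|^2\le4$, the lemma follows.
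\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:green}]
By approximation, and after removing a collar of $\partial M$, it is enough to consider a smooth compact set $\Omega$ in the interior, with large volume. Fix an interior point $o$ and a small $\eps>0$, which will be chosen in Step 3 depending only on $(M,g)$. The radius $R$ is taken large depending on $\eps$ and $\Omega$.

\smallskip
\emph{Step 1: choice of the poles.} By the symmetry of $\rho$, Fubini's theorem and Lemma \ref{lem:balls}, for every $x$
\[
\int_M|B_x(\eps R)\cap B_{x'}(16\eps R)|\,dx'=\int_{B_x(\eps R)}|B_y(16\eps R)|\,dy\le C(\eps R)^6 .
\]
So the integrand on the left exceeds $\theta(\eps R)^3$ only on a set of volume at most $C(\eps R)^3$. Since $|B_o(2R)\setminus B_o(R)|\ge R^3$, we can pick one after the other $n=\lfloor c_0\eps^{-3}\rfloor$ points $x_1,\dots,x_n$ in $B_o(2R)\setminus B_o(R)$ such that
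\begin{equation}\label{eq:apart}
|B_i(\eps R)\cap B_j(16\eps R)|\le\theta(\eps R)^3\qquad\text{for }i<j.
\end{equation}
Here $c_0>0$ depends only on $(M,g)$, and the subscript $i$ stands for $x_i$.

We claim that, for large $R$,
\begin{equation}\label{eq:location}
R/2\le\rho_i<3R\qquad\text{on }\Omega.
\end{equation}
Let $\rho_o(x)\to+\infty$, so that $x$ leaves every compact set. By Harnack's inequality, the functions $f_x=G_x/G_x(o)$ subconverge smoothly in the interior to a harmonic function $f$ with $f(o)=1$. Outside $Z_x$ we have $|\nabla f_x|\le2f_x^2/\rho_o(x)$. Looking at a compact set of volume greater than $\sup_x|Z_x|+1$, we see that $\nabla f$ vanishes on a set of positive measure. By unique continuation $f\equiv1$. Thus $\rho_x/\rho_o(x)\to1$ uniformly on $\Omega$, which proves \eqref{eq:location}.

\smallskip
\emph{Step 2: the position vectors are separated.} Let $P_i=\rho_i\nabla\rho_i$, so that
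\begin{equation}\label{eq:P}
\nabla P_i=\rho_i\Phi_i+|\nabla\rho_i|^2g .
\end{equation}
Fix Lipschitz functions $\chi,\zeta$ with values in $[0,1]$, such that $\chi=1$ on $[\frac12,\frac32]$, $\chi=0$ outside $(\frac14,2)$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,+\infty)$. Put $\chi_i=\chi(|\nabla\rho_i|)$. By Lemma \ref{lem:balls}, $\int_M|\nabla\chi_i|^2\le C$. For $i<j$ let
\[
\varphi=\chi_i\,\chi_j\,\zeta\Big(\frac{|P_i-P_j|}{\eps R}\Big).
\]
On $\{\varphi>0\}$ we have $\rho_j/4\le|P_j|<2\rho_i+2\eps R$, that is,
\begin{equation}\label{eq:compare}
\rho_j<8\rho_i+8\eps R .
\end{equation}
In particular $\{\varphi>0\}\cap B_i(5R)\subset B_j(48R)$. By \eqref{eq:P}, on this set
\[
|\nabla(P_i-P_j)|\le CR\big(|\Phi_i|+|\Phi_j|\big)+C\big||\nabla\rho_i|-1\big|+C\big||\nabla\rho_j|-1\big| .
\]
Lemma \ref{lem:balls} then gives $\int_{B_i(5R)}|\nabla\varphi|^2\le C\eps^{-2}=:L$. By \eqref{eq:compare} and \eqref{eq:apart}, the conclusion of Lemma \ref{lem:spread} fails for $\varphi$ and the pole $x_i$. Therefore $|\{\varphi=1\}\cap B_i(3R)|<V_0$, where $V_0$ depends only on $\eps$ and $(M,g)$.

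We discard these sets for all pairs $i<j$, together with the sets $Z_i$. Outside a set whose volume is bounded in terms of $\eps$ and $(M,g)$, every point of $\Omega$ then satisfies
\begin{equation}\label{eq:good}
\tfrac12\le|\nabla\rho_i|\le\tfrac32,\qquad|P_i|\le5R,\qquad|P_i-P_j|>\eps R\qquad\text{for all }i\ne j.
\end{equation}

\smallskip
\emph{Step 3: a nondegenerate triple.} In the Euclidean ball of radius $5$, the $\eps$-neighborhood of a plane contains at most $C\eps^{-2}$ points at mutual distances greater than $\eps$. We fix $\eps$ so small that $n=\lfloor c_0\eps^{-3}\rfloor$ exceeds this number. At a point where \eqref{eq:good} holds, the vectors $P_i/R$ do not all lie within $\eps$ of a plane. So we can select one of length at least $\eps$, a second at distance at least $\eps$ from the line it spans, and a third at distance at least $\eps$ from the plane they span. By \eqref{eq:location}, in a suitable order,
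\[
J=\det(\nabla\rho_i,\nabla\rho_j,\nabla\rho_k)\ge\eps^3/27 .
\]
There are at most $n^3$ ordered triples. If $|\Omega|\ge C$, one triple therefore satisfies this inequality and \eqref{eq:good} on a subset of $\Omega$ of volume at least $|\Omega|/(2n^3)$.

\smallskip
\emph{Step 4: conclusion.} For this triple let $\psi=\chi_i\chi_j\chi_kJ_+$ and $\Psi=(\rho_i,\rho_j,\rho_k):\Omega\to\R^3$. On $\Omega\cap\{\psi>0\}$ we have $|d\Psi|\le C$ and $|\nabla^2\rho_l|\le|\Phi_l|+C/R$ for $l=i,j,k$. Hence, for large $R$,
\[
\int_\Omega|\nabla\psi|^2\le C\big(1+|\Omega|/R^2\big)\le C .
\]
By the coarea formula there is $\tau\in(\eps^3/54,\eps^3/27)$ such that $E=\Omega\cap\{\psi>\tau\}$ satisfies
\[
|\partial E|\le|\partial\Omega|+C|\Omega|^{1/2},\qquad|E|\ge|\Omega|/(2n^3).
\]
Let $\mathcal N(z)$ be the number of preimages of $z\in\R^3$ in $E$. Since $J>\tau$ on $E$, the area formula and Stokes' theorem give $\int_{\R^3}\mathcal N\,d\xi=\int_{\partial E}\Psi^*\xi$ for every smooth $2$-form $\xi$. So $\mathcal N$ has total variation at most $C|\partial E|$. As $\mathcal N$ is integer valued, the Euclidean Sobolev inequality yields
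\[
\tau|E|\le\int_{\R^3}\mathcal N\le\int_{\R^3}\mathcal N^{3/2}\le C|\partial E|^{3/2}.
\]
Thus $|\Omega|^{2/3}\le C|\partial\Omega|+C|\Omega|^{1/2}$, with $C$ independent of $\Omega$. This implies \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last sentence of the theorem is part of Lemma \ref{lem:basic}. If $\mass2=+\infty$, then (1) follows from Proposition \ref{prop:mono}. It remains to show that all the masses agree if either $\mass2<+\infty$ or \eqref{eq:I} holds.

By Proposition \ref{prop:reduction}(1), we may assume that $M$ is simple. Perimeters diverge along exhaustions, by Corollary \ref{cor:perimeter} in the first case and by \eqref{eq:I} in the second. By Proposition \ref{prop:reduction}(3), we may also assume that $\partial M$ is a union of spheres. Proposition \ref{prop:green} shows that \eqref{eq:I} holds in both cases. For $p\in[1,3)$ and $q=\max\{p,2\}$, Propositions \ref{prop:iso} and \ref{prop:mono} then give $\miso\le\mass q\le\mass p\le\miso$.
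\end{proof}

\section{The masses can differ}\label{sec:ex}

Both examples contain infinitely many bubbles of total volume $+\infty$, attached through necks of finite total area. Then \eqref{eq:I} fails, and so $\miso=+\infty$ by Lemma \ref{lem:basic}. On the other hand, a neck of radius $a$ has $p$-capacity of order $a^{3-p}$, which is much larger than its area.

In this section gradients, balls and integrals are Euclidean, and $\delta$ is the Euclidean metric. For $g=U^4\delta$, the volume density is $U^6$ and the $p$-energy of $\psi$ is $\int|D\psi|^pU^{6-2p}$. Constants may depend on $p$. For $0<a\le\ell$ let
\[
U_{a,\ell}(x)=1+\frac a{\sqrt{|x|^2+b^2}},\qquad b=\frac{a^2}\ell\le a .
\]
This function is strictly superharmonic, so $U_{a,\ell}^4\delta$ has positive scalar curvature. In this metric, the \emph{bubble} $\{|x|<a\}$ has volume comparable to $\ell^3$ and perimeter at most $64\pi a^2$.

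\begin{lemma}\label{lem:bubble}
For $p\in(1,3)$ and every compactly supported Lipschitz function $\psi$ on $\R^3$,
\[
\int_{\{|x|<a\}}|\psi|^p\,U_{a,\ell}^6\le C\,\ell^3a^{p-3}\int_{\R^3}|D\psi|^p\,U_{a,\ell}^{6-2p}.
\]
\end{lemma}

\begin{proof}
Write $U=U_{a,\ell}$ as a function of the radius. Along each ray, H\"older's inequality gives
\[
|\psi(t)|^p\le I(t)^{p-1}\int_0^\infty|\psi'|^pU^{6-2p}s^2\,ds,\qquad I(t)=\int_t^\infty(sU^2)^{-\gamma_p}\frac{ds}s .
\]
The quantity $sU^2$ is at least $s$ for $s\ge a$, at least $a^2/(2s)$ for $b\le s\le a$, and at least $\ell s/(2b)$ for $s\le b$. Hence $I(t)^{p-1}\le C(a^{p-3}+(\ell t/b)^{p-3})$. Substituting $t=b\tau$, we get
\[
\int_0^aI^{p-1}U^6t^2\,dt\le C\ell^3\int_0^\infty\big(a^{p-3}+(\ell\tau)^{p-3}\big)\frac{\tau^2\,d\tau}{(1+\tau^2)^3}\le C\ell^3a^{p-3}.
\]
It remains to integrate over the rays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
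For $j\ge3$ let
\[
a_j=\frac1{j\log^2j},\qquad\ell_j^3=\frac1j,\qquad x_j=(4^j,0,0),\qquad U=1+\sum_j\big(U_{a_j,\ell_j}(\cdot-x_j)-1\big).
\]
Since $\sum a_j<\infty$, the metric $g=U^4\delta$ is smooth and complete, with positive scalar curvature. On the ball $\mathcal B_j=\{|x-x_j|<a_j\}$ the function $U$ is comparable to $U_{a_j,\ell_j}(\cdot-x_j)$, and outside these balls it is bounded. As $\sum\ell_j^3=\infty$ and $\sum a_j^2<\infty$, we have $\miso=+\infty$.

Let $p\in(2,3)$, so that $\ell_j^3a_j^{p-3}$ is bounded. Let $\varphi$ be a competitor for $\capa_p(\Omega)$ with normalized energy $r^{3-p}$. Since $U\ge1$, the Euclidean isocapacitary inequality gives $|\Omega|_\delta\le\frac{4\pi}3r^3$. Outside the bubbles $U^6-1\le C\sum a_j/|x-x_j|$, and $\int_\Omega|x-x_j|^{-1}\le2\pi r^2$ by rearrangement. Hence
\begin{equation}\label{eq:outside}
\Big|\Omega\setminus\bigcup_j\mathcal B_j\Big|_g\le|\Omega|_\delta+Cr^2 .
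\end{equation}
Let $\zeta_j$ be a cutoff equal to $1$ on $\{|x-x_j|\le4^{j-1}\}$ and supported in $\{|x-x_j|\le4^j/2\}$, with $|D\zeta_j|\le C/|x|$. These supports are disjoint. Lemma \ref{lem:bubble} applied to $\zeta_j\varphi$ and Hardy's inequality give
\[
\sum_j|\Omega\cap\mathcal B_j|_g\le C\int|D\varphi|^pU^{6-2p}+C\int\frac{|\varphi|^p}{|x|^p}\le Cr^{3-p}.
\]
Thus $|\Omega|_g\le\frac{4\pi}3r^3+C(1+r^2)$, and $\mass p<+\infty$.
\end{proof}

The restriction $p>2$ comes from the requirement $\sum a_j<\infty$. We can avoid it by placing each bubble on its own copy of $\R^3$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
For $j\ge3$ let $a_j^2=1/(j\log^2j)$ and $\ell_j^3=1/j$. Now $\ell_j^3a_j^{p-3}$ is bounded for every $p\in(1,3)$. Let $M_j=(\R^3,U_{a_j,\ell_j}^4\delta)$. For all $j\ge3$ and $k\ge1$, join the point $(4k,0,0)\in M_j$ to the point $(-4k,0,0)\in M_{j+1}$ by a Gromov--Lawson tunnel, compatibly with the orientations. This can be done keeping the scalar curvature positive, changing the metric only in arbitrarily small balls, and with tunnels of arbitrarily small volume \cite{Dod}.

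Let $S_j$ be $M_j$ with these balls removed. We require that the balls in each $M_j$ have total Euclidean perimeter at most $1$, and that the complement of $\bigcup S_j$ in the resulting manifold $M$ has finite volume. Distinct tunnels are at distance at least $1$, so $M$ is complete. It has one end, because consecutive sheets are joined arbitrarily far out. As before, $\miso=+\infty$.

Let $\varphi$ be a competitor for $\capa_p(\Omega)$ with normalized energy $r^{3-p}$. Let $r_j^{3-p}$ be the contribution of $S_j$, and put $\Omega_j=\Omega\cap S_j$. By reflection, $\varphi|_{S_j}$ extends across the removed balls with energy at most $Cr_j^{3-p}$ on $M_j$. The Euclidean isocapacitary inequality, the argument for \eqref{eq:outside} and Lemma \ref{lem:bubble} give
\[
|\Omega_j|_\delta\le Cr_j^3,\qquad|\Omega_j|_g\le|\Omega_j|_\delta+C(r_j^2+r_j^{3-p}).
\]
We improve the first bound. A bounded subset of $S_j$ with Euclidean volume radius $s\ge1$ has Euclidean relative perimeter at least $4\pi s^2-1\ge4\pi(s-1)^2$. The case $p=1$ in the proof of Proposition \ref{prop:mono} uses only such a bound and the coarea formula. Applied to $\varphi$ on $(S_j,\delta)$, it shows that the Euclidean volume radius of $\Omega_j$ is at most $r_j+C$. Considering $r_j\ge1$ and $r_j<1$ separately, we obtain $|\Omega_j|_\delta\le\frac{4\pi}3r_j^3+Cr_j^2$.

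Finally, $\sum r_j^{3-p}\le r^{3-p}$ implies $\sum r_j^2\le r^2$ and $\sum r_j^3\le r^3$. Hence $|\Omega|_g\le\frac{4\pi}3r^3+C(1+r^2)$, and $\mass p<+\infty$.
\end{proof}

\section{Final remarks}

In the setting of Theorem \ref{thm:main}, the masses can differ only if $p>2$ and $\miso=+\infty$. Our example of this behavior hides volume behind small necks, and we do not know whether that mechanism is the only one.

\begin{question}
Assume that the scalar curvature is nonnegative, the boundary is minimal, and the interior contains no closed minimal surface. Does $\mass p<+\infty$ for some $p\in(2,3)$ imply \eqref{eq:I}?
\end{question}

The masses depend only on the end of $M$. Our proof nevertheless uses the curvature assumption everywhere, because the sets produced by Lemma \ref{lem:maximizer} need not enclose a given compact set.

\begin{question}
Does Theorem \ref{thm:main} hold if the scalar curvature is nonnegative only outside a compact set?
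\end{question}

\end{document}
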